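# A short proof of the convex equipartition theorem for colored point sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blagojević, Rote, Steinmeyer and Ziegler proved that a $d$-colored point set in general position in $\mathbb R^d$ can be split into $n$ parts with pairwise disjoint convex hulls, so that the whole set and every color class are divided as evenly as possible. Their proof discretizes the Soberón–Karasev theorem on convex equipartitions of measures. We give a short direct proof that uses neither that theorem nor any measures. Its only nonelementary ingredient is the textbook Borsuk–Ulam theorem for $\mathbb Z_p$.

## 1. Introduction

A finite set $X\subset\mathbb R^d$ is in *general position* if every subset of at most $d+1$ points is affinely independent. Let $X=X_1\sqcup\dots\sqcup X_d$ be a coloring. Call a partition $X=P_1\sqcup\dots\sqcup P_n$ *balanced* if

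$$
\lfloor |A|/n\rfloor\le |P_j\cap A|\le\lceil |A|/n\rceil
\qquad\text{for all } j \text{ and all } A\in\{X,X_1,\dots,X_d\}.
$$

Color classes and parts may be empty.

**Theorem** (Blagojević, Rote, Steinmeyer, Ziegler [5]). *Let $n,d\ge1$. Every $d$-colored finite set $X\subset\mathbb R^d$ in general position has a balanced partition into $n$ parts with pairwise disjoint convex hulls.*

### Previous work

Akiyama and Alon [1] proved the case in which every color class has $n$ points. The planar case with class sizes divisible by $n$ is due to Bespamyatnikh, Kirkpatrick and Snoeyink [4], Ito, Uehara and Yokoyama [10], and Sakai [15]. The full theorem settles the $d$-color case of a conjecture of Holmsen, Kynčl and Valculescu [8].

The only proof of the full theorem that I know of is the one in [5], which the survey [14] cites as an example of a delicate passage from measures to points. It has three ingredients.

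1. **The Soberón–Karasev theorem** [11, 16]. Any $d$ absolutely continuous finite measures on $\mathbb R^d$ can be simultaneously equipartitioned by $n$ convex regions. This is applied to small balls around the points.
2. **Integrality of network flows**, which assigns the balls cut by region boundaries.
3. **A perturbation lemma**, which gives disjoint convex hulls. It is proved by moving a hyperplane continuously, with a downward induction on the number of balls it meets.

The first ingredient is a substantial theorem. Soberón [16] derives it from the $\mathbb Z_p$ Borsuk–Ulam theorem (see also [9]). He needs the existence, uniqueness and continuity of power diagrams with prescribed cell measures, and an analysis of their weights when sites collide. The proofs in [6, 11, 12] use the equivariant topology of configuration spaces.

### What is new

The contribution is the proof, which rests on two simplifications.

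- **The Soberón–Karasev theorem is not needed.** Given affine functions $f_1,\dots,f_n$, we share each point $x$ among the parts in proportion to $e^{mf_j(x)}$. The shares depend continuously on the functions, even where some of them coincide. The Borsuk–Ulam theorem therefore applies directly to the finite set, and we let $m\to\infty$.
- **The perturbation lemma is not needed.** There are no balls, so the points themselves lie weakly on the correct sides of the separating hyperplanes. Disjointness then follows at once from affine independence.

Several ideas are borrowed. Tuples of affine functions are used to describe partitions by Karasev [11]. Letting parts coincide and then recursing is Soberón's idea [16]. The exponential weights are the standard "softmax" smoothing of a maximum. The rounding step is not new: its graph is essentially the network of [5], and flows were used earlier to round necklace splittings [2]. We prove that step directly by the classical alternating-cycle argument for matrix rounding (compare [3]), so no flow theorem is needed.

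### The one cited result

Write $S(V)$ for the unit sphere of a finite-dimensional Euclidean space $V$.

**Borsuk–Ulam theorem for $\mathbb Z_p$** ([7]; see [13, Theorem 6.2.6]). *Let $p$ be a prime, and let $\mathbb Z_p$ act by linear isometries on $V$ and on $U$, with no nonzero fixed vector in either. If $\dim V>\dim U$, then every continuous equivariant map $S(V)\to U$ has a zero.*

The usual formulation says that there is no equivariant map from a sphere to a sphere of lower dimension when both actions are free. It gives the version above, because the actions on $S(V)$ and $S(U)$ are free and a map without zeros could be normalized. Soberón's proof uses the same result.

## 2. Proof of the theorem

We use induction on $n$. The case $n=1$ is trivial, so let $n\ge2$.

### Step 1. Share the points fractionally

*There are affine functions $f_1,\dots,f_n\colon\mathbb R^d\to\mathbb R$, not all equal, and numbers $t_j(x)\in[0,1]$ for $x\in X$ and $1\le j\le n$, such that*

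$$
\sum_{j=1}^n t_j(x)=1\quad\text{for all }x,
\qquad
\sum_{x\in X_i}t_j(x)=\frac{|X_i|}{n}\quad\text{for all }i,j,
\tag{1}
$$

$$
t_j(x)=0\quad\text{whenever } f_j(x)<f_k(x)\text{ for some }k.
\tag{2}
$$

Fix a prime $p$ dividing $n$. With indices read modulo $n$, let

$$
W=\Big\{w\in\mathbb R^n:\ \sum_j w_j=0,\ \ w_{j+p}=w_j\text{ for all }j\Big\}.
$$

This space has dimension $p-1\ge1$. The cyclic shift of coordinates generates an action of $\mathbb Z_p$ on $W$. A fixed vector has all coordinates equal, so it is zero.

An affine map $f=(f_1,\dots,f_n)\colon\mathbb R^d\to W$ has the form $f(x)=a_0+x_1a_1+\dots+x_da_d$ with $a_0,\dots,a_d\in W$. We thus identify the space of these maps with $W^{d+1}$.

For $w\in W$ put

$$
s(w)=\frac{(e^{w_1},\dots,e^{w_n})}{e^{w_1}+\dots+e^{w_n}}.
$$

The map $s$ is continuous and commutes with the shift. Moreover $s(w)-c\in W$, where $c=(1/n,\dots,1/n)$. So for each positive integer $m$,

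$$
\Phi_m(f)=\Big(\sum_{x\in X_i}\big(s(mf(x))-c\big)\Big)_{i=1}^{d}
$$

defines a continuous equivariant map $S(W^{d+1})\to W^d$. By the Borsuk–Ulam theorem it has a zero $f^{(m)}$. The vectors $t^{(m)}(x)=s(mf^{(m)}(x))\in[0,1]^n$ then satisfy (1).

By compactness, pass to a subsequence along which $f^{(m)}\to f\in S(W^{d+1})$ and $t^{(m)}(x)\to t(x)$ for every $x\in X$. The limit satisfies (1). If $f_j(x)<f_k(x)$, then

$$
t_j^{(m)}(x)\le \exp\Big(m\big(f_j^{(m)}(x)-f_k^{(m)}(x)\big)\Big)\longrightarrow0,
$$

which gives (2). Finally, $f\ne0$ and $\sum_j f_j=0$, so the $f_j$ are not all equal.

### Step 2. Round the shares

*There is a balanced partition $X=P_1\sqcup\dots\sqcup P_n$ such that $t_j(x)>0$ whenever $x\in P_j$.*

Form a graph with four layers of vertices: the points $x\in X$, the pairs $(i,j)$, the indices $j$, and one vertex $*$. For all $i$, $j$ and $x\in X_i$, it has the following labeled edges, each taken once:

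$$
x\ \overset{t_j(x)}{\longleftrightarrow}\ (i,j)\ \overset{-|X_i|/n}{\longleftrightarrow}\ j\ \overset{|X|/n}{\longleftrightarrow}\ *.
$$

The graph is bipartite, since edges join consecutive layers. By (1), the sum of the labels at a vertex is $1$, $0$, $0$ or $|X|$, according to its layer.

These sums are integers, so no vertex meets exactly one edge with a noninteger label. Hence the noninteger edges, if there are any, contain a cycle, which has even length. Add $\varepsilon$ and $-\varepsilon$ alternately along it, where $\varepsilon>0$ is the least value that makes one of its labels an integer. This preserves all vertex sums and all integer labels, and no label moves past an integer. After finitely many repetitions, every label is the floor or the ceiling of its initial value.

Now each $x$ has exactly one edge labeled $1$, and its other edges are labeled $0$. If that edge leads to $(i,j)$, put $x$ in $P_j$. Then $t_j(x)>0$, since zero labels never changed.

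The vertex sums at $(i,j)$ and at $j$ are still zero. So the edge from $(i,j)$ to $j$ has label $-|P_j\cap X_i|$, and the edge from $j$ to $*$ has label $|P_j|$. These labels are roundings of $-|X_i|/n$ and $|X|/n$, so the partition is balanced.

### Step 3. Separate and recurse

Group the indices $1,\dots,n$ into classes, with $j$ and $k$ in the same class when $f_j=f_k$. There are at least two classes. For a class $J$, let $Q_J=\bigcup_{j\in J}P_j$.

*The sets $Q_J$ have pairwise disjoint convex hulls.* Let $j\in J$ and $k\in K$ with $J\ne K$. By (2) and Step 2, the nonzero affine function $h=f_j-f_k$ satisfies $h\ge0$ on $Q_J$ and $h\le0$ on $Q_K$. Put $H=\{h=0\}$. A common point of the two convex hulls would lie in $H$, and hence in both

$$
\operatorname{conv}(Q_J\cap H)\quad\text{and}\quad\operatorname{conv}(Q_K\cap H).
$$

But $H$ is empty or a hyperplane, so by general position $X\cap H$ has at most $d$ points and is affinely independent. Disjoint subsets of an affinely independent set have disjoint convex hulls. So there is no common point.

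Since $|J|<n$, the induction hypothesis gives a balanced partition of each $Q_J$, with its inherited coloring, into $|J|$ parts with pairwise disjoint convex hulls. Together these form a partition of $X$ into $n$ parts with pairwise disjoint convex hulls.

To see that it is balanced, let $A\in\{X,X_1,\dots,X_d\}$. The number of points of $A$ in a new part of $Q_J$ is a rounding of

$$
\frac{|Q_J\cap A|}{|J|}=\frac1{|J|}\sum_{j\in J}|P_j\cap A|.
$$

By Step 2, this average lies between the integers $\lfloor|A|/n\rfloor$ and $\lceil|A|/n\rceil$, and therefore so do its floor and ceiling. This proves the theorem. $\qquad\blacksquare$

## 3. Remark: the continuous theorem

The same argument also proves the Soberón–Karasev theorem, without optimal transport. Let $\mu_1,\dots,\mu_d$ be finite Borel measures on $\mathbb R^d$ that vanish on hyperplanes, and let $n\ge2$. In the definition of $\Phi_m$, replace the sum over $X_i$ by the integral with respect to $\mu_i$. The map is continuous by dominated convergence, so we again obtain zeros $f^{(m)}$ converging along a subsequence to some $f\neq0$.

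For each class $J$ of equal functions, put

$$
C_J=\{x\in\mathbb R^d: f_j(x)\ge f_k(x)\text{ for all }k\},\qquad j\in J.
$$

These convex sets cover $\mathbb R^d$ and overlap only within finitely many hyperplanes. Off those hyperplanes, the estimate in Step 1 shows that $\sum_{j\in J}s_j(mf^{(m)}(x))$ tends to the indicator function of $C_J$. Dominated convergence gives

$$
\mu_i(C_J)=\frac{|J|}{n}\,\mu_i(\mathbb R^d)\qquad\text{for all } i \text{ and } J.
$$

Since $|J|<n$, induction equipartitions the restrictions of the measures to $C_J$ by $|J|$ convex regions. Intersecting these regions with $C_J$, for every $J$, gives the required $n$ regions.
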